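\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\let\phi\varphi
\let\le\leqslant
\let\ge\geqslant
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zz}{\boldsymbol z}
\newcommand{\ZZ}{\boldsymbol Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Stokes bases for a projective space]
{Stokes bases for a projective space\\ and an estimate on a parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
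We give a short proof of the theorem of Tarasov and Varchenko on the Stokes bases of the
equivariant quantum differential equation of $P^{n-1}$. Each vector of such a basis is a single
Mellin--Barnes integral. We obtain its asymptotics from one elementary inequality on a parabola
along which the error in Stirling's formula is uniformly small. This replaces both the steepest
descent analysis and the induction over Stokes rays in the original proof.
\end{abstract}

\maketitle

{\small
\noindent{\it Key words\/}: Equivariant quantum differential equation, Stokes bases,
Mellin--Barnes integrals, Stirling's formula

\smallskip
\noindent{\it 2020 Mathematics Subject Classification\/}: 14N35, 34M40, 33C60
\par}

\setcounter{tocdepth}{1}
{\small\tableofcontents\par}

\section{Introduction}

Quantum multiplication by the class $x$ of the tautological line bundle on $P^{n-1}$ defines
the equivariant quantum differential equation
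\begin{equation}
\label{qde}
p\,\frac{dI}{dp}\,=\,x*_{p,\zz}I .
\end{equation}
Here $I$ is a cohomology-valued function and $\zz=(z_1,\dots,z_n)$ are the equivariant
parameters. Put $p=s^n$ and $\omega=e^{2\pi i/n}$. Near the irregular point $s=\infty$ the
solutions are governed by the $n$ exponentials $e^{n\omega^ms}$. A Stokes basis for a sector is a
basis of solutions in which each vector follows one of these exponentials, with a prescribed
normalization, throughout the sector.

For $\zz=0$, B.\,Dubrovin \cite{D} conjectured that the Stokes data come from exceptional
collections of sheaves, and D.\,Guzzetti \cite{Gu} proved this; see also \cite{Ta,CMP,GGI,CDG}.
V.\,Tarasov and A.\,Varchenko \cite[Theorem 7.1]{TV1} showed for general $\zz$ that certain explicit
exceptional bases $Q'_k$, $Q''_k$ of the equivariant K-theory are Stokes bases in sectors of
opening greater than $\pi$. G.\,Cotti and A.\,Varchenko \cite{CV} went on to identify the Stokes
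matrices with Gram matrices. Equation \eqref{qde} is of confluent hypergeometric type, and the
Stokes matrices of such equations are also computed in \cite{DM,Co}.

The proof in \cite{TV1} has two stages. First, the asymptotics of certain solutions $\Psi^m$ is
found by steepest descent, for which the reader is referred to a sketch in \cite[Appendix 1]{Gu}.
Second, the sector is cut along the Stokes rays and traversed piece by piece. On each piece the
exponentials are ordered by size, and the basis vectors, which are linear combinations of the
$\Psi^m$, are rewritten with the help of paths on a regular $n$-gon.

In this paper we prove the same theorem by a direct estimate, see Theorem \ref{main}.
Instead of splitting a basis vector into the summands $\Psi^m$, we keep it as one integral
\[
\frac1{2\pi i}\int q(e^{\pm2\pi it})\;u^{-nt}\,P(t)\prod_{a=1}^n\Gamma(t+z_a)\,dt ,
\]
where $u=-\omega^ms$, $P$ and $q$ are polynomials, and $q(0)=1$. We integrate over the parabola
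$\Re\sqrt t=\Re\sqrt u$. Stieltjes' bound for the error in Stirling's formula is constant on this
curve. Hence the product of gamma functions can be replaced there by a single gamma function,
whose integral is exactly the required leading term. One inequality, Lemma \ref{ineq}, bounds the
error of this replacement and also shows that $q$ can be replaced by $1$. Apart from the residue
theorem and the reflection formula, Stirling's formula is the only analytic input.

Several ingredients are borrowed. The integrals come from \cite{TV2}. The two presentations of a
basis vector in Lemma \ref{two} are those of \cite[Section 7.2]{TV1}, where the argument is modeled
on \cite{Gu}. The case $q=1$ of Lemma \ref{key} is the classical asymptotics of Meijer's function
$G^{n,0}_{0,n}$, and comparison with a single gamma function is the classical way to obtain it, see
\cite{Ba,Br,PK}. Parabolic contours are familiar in Laplace inversion \cite{WT}.
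What we have not found in the literature is the estimate on the parabola through $u$ with the factor
$q$ included.

Section \ref{sec sol} introduces the integrals and Section \ref{sec inf} estimates them.
Section \ref{sec br} recalls the bases $Q'_k$, $Q''_k$ and their braid group description.
The main theorem is deduced in Section \ref{sec St}. The Appendix checks that the integrals are
solutions.

\section{Integral representations for solutions}
\label{sec sol}

\subsection{Equivariant cohomology}

Fix $n\ge2$ and any $\zz\in\C^n$. The equivariant cohomology algebra of $P^{n-1}$, specialized at
$\zz$, is $\C[x]/\langle\prod_a(x-z_a)\rangle$. It has the basis $g_j=\prod_{a>j}(x-z_a)$,
$j=1,\dots,n$. The Chern roots $y_1,\dots,y_{n-1}$ of the quotient bundle satisfy
$(t-x)\prod_j(t-y_j)=\prod_a(t-z_a)$. Hence, by telescoping, the {\it weight function} is
\begin{equation}
\label{W}
W(t)\,=\,\prod_{j=1}^{n-1}(y_j-t)\,=\,(-1)^{n-1}\sum_{j=1}^n\,g_j\prod_{a<j}(t-z_a).
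\end{equation}
In particular, all coordinates of $W(t)$ in any fixed basis are nonzero polynomials.

Put $Z_a=e^{2\pi iz_a}$, let $s_0=1,s_1,\dots,s_n$ be the elementary symmetric functions of
$Z_1,\dots,Z_n$, and set
\[
\lambda\,=\,\sum_{a=1}^nz_a+\frac{1-n}2\,,\qquad
\kappa\,=\,\frac{(2\pi)^{(n-1)/2}}{\sqrt n}\,.
\]
Then $e^{2\pi i\lambda}=(-1)^{n-1}s_n$.

\subsection{Solutions $\Psi^m$}

For $m\in\Z$ define, as in \cite[Section 4.8]{TV1},
\begin{equation}
\label{Psi}
\Psi^m\,=\,\frac1{2\pi i}\int\Phi(t)\,W(t)\,dt,\qquad
\Phi(t)\,=\,e^{\pi i(2m-n)t}\,p^t\prod_{a=1}^n\Gamma(z_a-t).
\end{equation}
The contour is a parabola that opens to the right, encloses all the poles, and is oriented upwards.
These functions solve \eqref{qde} and the accompanying qKZ difference equations, see \cite{TV2}
or the Appendix.

Write $p=s^n$ with $s=re^{-2\pi i\phi}$, $r>0$, $\phi\in\mathbb R$, and put
\begin{equation}
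\label{um}
u_m\,=\,-\omega^ms\,=\,re^{i\theta_m},\qquad
\theta_m\,=\,2\pi\Bigl(\frac mn-\phi\Bigr)-\pi .
\end{equation}
Powers of $u_m$ are always taken with the argument $\theta_m$. For a polynomial $q$ and a number
$u\ne0$ with a chosen argument, set
\begin{equation}
\label{J}
J^\pm(q,u)\,=\,\frac1{2\pi i}\int_{\Cc}q(e^{\pm2\pi it})\;u^{-nt}\,W(-t)
\prod_{a=1}^n\Gamma(t+z_a)\,dt,
\end{equation}
where $\Cc$ is a parabola that opens to the left, encloses all the poles, and is oriented upwards.
Suppose that $\Re t\to-\infty$ with $\Im t=O(|t|^{1/2})$, at a distance from the poles bounded
below. By the reflection formula, the integrand then decays faster than any exponential of $|t|$.
So the integral converges, equals the sum of the residues, and does not depend on $\Cc$.
The substitution $t\mapsto-t$ in \eqref{Psi} gives $\Psi^{m-j}=J^+(X^j,u_m)$ for $j\ge0$.

\subsection{Solutions $\Psi^m(l)$}

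For $0\le m-l<n$ put
\begin{equation}
\label{Pml}
\Psi^m(l)\,=\,\sum_{j=0}^{m-l}(-1)^js_j\,\Psi^{m-j}.
\end{equation}

\begin{lem}
\label{two}
Let $d=m-l$. There are polynomials $q$, $\tilde q$, independent of $s$, with $q(0)=\tilde q(0)=1$,
$\deg q\le d$, and $\deg\tilde q\le n-1-d$, such that
\[
\Psi^m(l)\,=\,J^+(q,u_m)\,=\,e^{2\pi i\lambda}\,J^-(\tilde q,u_{m-n}).
\]
\end{lem}

\begin{proof}
Take $q(X)=\sum_{j=0}^d(-1)^js_jX^j$. The function $(1-Z_ae^{2\pi it})\,\Gamma(t+z_a)$ is entire,
so subtracting $\prod_a(1-Z_aX)$ from $q$ does not change $J^+(q,u_m)$. The difference has the form
$(-1)^{n-1}s_nX^n\,\tilde q(1/X)$ with $\tilde q$ as stated, and
$e^{2\pi int}u_m^{-nt}=u_{m-n}^{-nt}$.
\end{proof}

\section{Asymptotics as $p\to\infty$}
\label{sec inf}

\subsection{Stirling's formula}

Use the principal branches of $\log t$ and $\sqrt t$, and put
\[
\rho(t)\,=\,(\Re\sqrt t\,)^2\,=\,|t|\cos^2\bigl(\tfrac12\arg t\bigr)\,=\,\tfrac12\,(|t|+\Re t).
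\]
Stieltjes' form of Stirling's formula \cite{St}, \cite[\S5.11(ii)]{DLMF} states that
\[
\bigl|\log\Gamma(t)-(t-\tfrac12)\log t+t-\tfrac12\log2\pi\bigr|\,\le\,\frac1{12\rho(t)}\,,
\qquad|\arg t|<\pi .
\]
Fix $b\in\C$. We have $\rho(t)\le|t|$ and $|\rho(t+b)-\rho(t)|\le|b|$. So for large $\rho(t)$ the
segment $[t,t+b]$ misses the cut, $\log(t+b)=\log t+b/t+O(t^{-2})$, and
\begin{equation}
\label{stir}
\Gamma(t+b)\,=\,\sqrt{2\pi}\;t^{\,t+b-1/2}e^{-t}\,\bigl(1+O(1/\rho(t))\bigr)
\qquad\text{as }\ \rho(t)\to\infty .
\end{equation}

\subsection{An inequality}

Let $0\le\theta<\pi$ and $v=e^{i\theta/2}$. For $\Re w>0$ define
\[
f(w)\,=\,2w^2\log(w/v)-w^2+v^2,\qquad\text{where }\ \log(w/v)=\log w-i\theta/2 .
\]

\begin{lem}
\label{ineq}
Let $\Re w=\Re v$, and put $\eta=|\Im w|$, $\eta_0=\Im v$. Then
\[
\Re f(w)\,\le\,
\begin{cases}
-(\eta-\eta_0)^2 & \text{if }\ \Im w\ge0,\\[2pt]
-(\eta-\eta_0)^2-2\theta\,|\Im(w^2)| & \text{if }\ \Im w\le0 .
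\end{cases}
\]
\end{lem}

\begin{proof}
We have $f(v)=f'(v)=0$ and $f''(w)=4+4\log(w/v)$. Let $\Im w\ge0$. Then
$(w-v)^2=-(\eta-\eta_0)^2$. Since $v$ and $w$ lie in the first quadrant,
$|\sigma v+(1-\sigma)w|\ge\sigma$ for $0\le\sigma\le1$. By Taylor's formula,
\begin{align*}
\Re f(w)\,&=\,-4(\eta-\eta_0)^2\int_0^1\sigma\bigl(1+\log|\sigma v+(1-\sigma)w|\bigr)\,d\sigma\\
&\le\,-4(\eta-\eta_0)^2\int_0^1\sigma(1+\log\sigma)\,d\sigma\,=\,-(\eta-\eta_0)^2 .
\end{align*}
The second case follows from the first, because $\Re f(w)=\Re f(\bar w)+2\theta\Im(w^2)$.
\end{proof}

\subsection{Asymptotics of the integrals}

Put $\Ec(u)=\kappa\,e^{-nu}u^\lambda\,W(-u)$. Asymptotic formulas for cohomology-valued functions
are meant coordinatewise, in any fixed basis.

\begin{lem}
\label{key}
Let $q$ be a polynomial with $q(0)=1$ and $\deg q\le d$. Assume that $\pi d/n<\theta<\pi$, or that
$d=\theta=0$. Then for $u=re^{\pm i\theta}$ and $r\to\infty$,
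\[
J^\pm(q,u)\,=\,\Ec(u)\,\bigl(1+O(1/r)\bigr).
\]
\end{lem}

\begin{proof}
Passing to coordinates, we replace $W(-t)$ by an arbitrary monic polynomial $P(t)$. Complex
conjugation reduces the lower sign to the upper one. Put $\nu=\lambda+\deg P$ and
\[
G(t)\,=\,P(t)\prod_{a=1}^n\Gamma(t+z_a),\qquad
G_0(t)\,=\,\kappa\,n^{1-\nu-nt}\,\Gamma(nt+\nu).
\]
If $\Cc$ also encloses the poles of $G_0$, then summing the residues gives
\begin{equation}
\label{exact}
\frac1{2\pi i}\int_\Cc u^{-nt}G_0(t)\,dt\,=\,
\kappa\,u^\nu\sum_{j\ge0}\frac{(-nu)^j}{j!}\,=\,\kappa\,u^\nu e^{-nu}.
\end{equation}
This is the required leading term, so it remains to bound the integral of $u^{-nt}(qG-G_0)$.
Here and below $q$ stands for $q(e^{2\pi it})$.

Take for $\Cc$ the parabola $t=rw^2$, $\Re w=\Re v$. On it $\rho(t)=r\cos^2(\theta/2)$, and for
large $r$ it encloses all the poles. By \eqref{stir}, uniformly on $\Cc$, both $G$ and $G_0$ equal
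$S\,(1+O(1/r))$, where $S(t)=(2\pi)^{n/2}\,t^{\,nt+\nu-1/2}e^{-nt}$. Therefore
$qG-G_0=S\cdot O\bigl(|q-1|+1/r\bigr)$. Moreover,
\[
u^{-nt}S(t)\,dt\,=\,2(2\pi)^{n/2}\,u^\nu e^{-nu}\,\sqrt r\;(w/v)^{2\nu}e^{nrf(w)}\,dw,
\]
and $(w/v)^{2\nu}=O\bigl((1+\eta)^M\bigr)$ with $M=2|\nu|$. Since
$\sqrt r\int_0^\infty(1+\eta)^Me^{-r(\eta-\eta_0)^2}d\eta$ is bounded as $r\to\infty$, it suffices to
show that on $\Cc$
\begin{equation}
\label{maj}
\bigl(|q-1|+1/r\bigr)\,e^{nr\Re f(w)}\,=\,O\bigl(r^{-1}e^{-r(\eta-\eta_0)^2}\bigr).
\end{equation}

For the summand $1/r$ this follows from Lemma \ref{ineq}. The summand $|q-1|$ is absent if $d=0$, so
let $d>0$. Then $\eta_0>0$. We have $q-1=O(e^{-2\pi|\Im t|})$ on the upper half of $\Cc$, and
$q-1=O(e^{2\pi d|\Im t|})$ on the lower half. On the lower half Lemma \ref{ineq} supplies the extra
factor $e^{-2n\theta|\Im t|}$, and $n\theta>\pi d$. As $|\Im t|=2r\eta\Re v$, on both halves we get
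\[
|q-1|\,e^{nr\Re f(w)}\,=\,O\bigl(e^{-nr(\eta-\eta_0)^2-cr\eta}\bigr)
\]
with a constant $c>0$. The function $(n-1)(\eta-\eta_0)^2+c\eta$ has a positive minimum on
$\eta\ge0$, and \eqref{maj} follows.
\end{proof}

\subsection{Asymptotics of $\Psi^m(l)$}

Following \cite{TV1}, call $\phi$ {\it resonant} if $n\phi\in\Z$.

\begin{cor}
\label{sect}
The function $\Psi^m(l)$ equals $\Ec(u_m)(1+O(1/r))$ on every non-resonant ray with
\begin{equation}
\label{int1}
\frac{m+l-1}{2n}-1\,<\,\phi\,<\,\frac{m+l}{2n}-\frac12\,.
\end{equation}
The function $\Psi^m$ equals $\Ec(u_m)(1+O(1/r))$ on every ray with
\begin{equation}
\label{int2}
\frac mn-1\,<\,\phi\,<\,\frac mn\,.
\end{equation}
\end{cor}

\begin{proof}
Let $d=m-l$. Condition \eqref{int1} means that $\pi d/n<\theta_m<\pi+\pi(d+1)/n$, and the ray
$\theta_m=\pi$ is resonant. If $\theta_m<\pi$, apply Lemma \ref{key} to $J^+(q,u_m)$ from
Lemma \ref{two}. If $\theta_m>\pi$, apply it to $J^-(\tilde q,u_{m-n})$. This is allowed because
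$-\theta_{m-n}=2\pi-\theta_m$ lies between $\pi(n-1-d)/n$ and $\pi$. The leading term is the same,
since $e^{2\pi i\lambda}\Ec(u_{m-n})=\Ec(u_m)$.

Condition \eqref{int2} means that $|\theta_m|<\pi$, so the second statement is Lemma \ref{key} with
$d=0$.
\end{proof}

\section{Exceptional bases and braid group}
\label{sec br}

\subsection{Bases $Q'_k$ and $Q''_k$}
\label{sec QQ}

For $k\in\Z$, the bases of \cite[Sections 6.3 and 6.5]{TV1} consist of the first $n$ terms of the
following sequences:
\begin{align*}
Q'_k:&\quad\Psi^{k+1},\ \ \Psi^{k+n}(k+2),\ \ \Psi^{k+2},\ \ \Psi^{k+n-1}(k+3),\ \ \Psi^{k+3},\ \dots\\
Q''_k:&\quad\Psi^{k+n}(k+1),\ \ \Psi^{k+1},\ \ \Psi^{k+n-1}(k+2),\ \ \Psi^{k+2},\ \dots
\end{align*}
In both cases the upper indices run through $k+1,\dots,k+n$. For instance, if $n=5$, then
\[
Q'_0=\{\Psi^1,\Psi^5(2),\Psi^2,\Psi^4(3),\Psi^3\},\qquad
Q''_0=\{\Psi^5(1),\Psi^1,\Psi^4(2),\Psi^2,\Psi^3\}.
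\]

\subsection{Braid group action}

This subsection is not used in the proof of Theorem \ref{main}. It recovers the K-theoretic
description of $Q'_k$ and $Q''_k$ given in \cite{TV1}.

Regard the $Z_a$ as variables. The equivariant K-theory algebra of $P^{n-1}$ is
$\C[X^{\pm1},\ZZ^{\pm1}]/\langle\prod_a(X-Z_a)\rangle$. Put $e_m=X^{m-1}$. The rule
$e_m\mapsto\Psi^m$ extends to a $\C[\ZZ^{\pm1}]$-linear map, by the proof of Lemma \ref{two}.
Define $e_m(l)$, $Q'_k$, $Q''_k$ in K-theory by the formulas above with $e_m$ in place of $\Psi^m$.
Consider the sesquilinear form
\[
A(F_1,F_2)\,=\,\sum_{a=1}^n\Res_{X=Z_a}
\frac{F_1(X^{-1},\ZZ^{-1})\,F_2(X,\ZZ)}{X\prod_b(1-Z_b/X)}\,.
\]
Expansion at $X=\infty$ gives $A(e_j,e_m)=h_{m-j}$ for $m-j>-n$, where $h_j$ are the complete
symmetric functions of $\ZZ$ and $h_j=0$ for $j<0$. So the basis $Q_k=\{e_{k+1},\dots,e_{k+n}\}$ is
{\it exceptional}, that is, its Gram matrix is upper unitriangular. The braid generator $\tau_j$
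replaces the entries $(F_j,F_{j+1})$ of a basis by $(F_{j+1}-A(F_j,F_{j+1})F_j,\,F_j)$, which
preserves this property. Put
\[
\beta_j=\tau_j\tau_{j+1}\cdots\tau_{n-1},\quad\gamma=\cdots\beta_6\beta_4\beta_2,\quad
\delta_{\rm odd}=\tau_1\tau_3\cdots,\quad\delta_{\rm even}=\tau_2\tau_4\cdots,
\]
where all indices are less than $n$.

\begin{lem}
\label{braid}
We have $Q'_k=\gamma\,Q_k$ and $Q''_k=\delta_{\rm odd}\,Q'_k$. Dividing the first vector of
$\delta_{\rm even}\,Q''_k$ by $(-1)^{n-1}s_n$ gives $Q'_{k-1}$.
\end{lem}

\begin{proof}
The identity $\sum_j(-1)^js_jh_{d+1-j}=0$ with $d=m-l$ gives
$A(e_{l-1},e_m(l))=(-1)^ds_{d+1}$. Hence a generator acts on adjacent entries by the rule
\[
\bigl(e_{l-1},\,e_m(l)\bigr)\,\longmapsto\,\bigl(e_m(l-1),\,e_{l-1}\bigr).
\]
In $\gamma\,Q_k$ the factor $\beta_{2j}$ therefore carries the last entry $e_{k+n+1-j}$ to position
$2j$ and turns it into $e_{k+n+1-j}(k+1+j)$. This gives $Q'_k$. The other two statements follow by
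applying the rule to disjoint pairs and using $e_{k+n}(k+1)=(-1)^{n-1}s_ne_k$.
\end{proof}

\section{Stokes bases}
\label{sec St}

\subsection{Main theorem}

\begin{defn}
A basis of solutions is a Stokes basis on an interval if its vectors $I_m$ can be labeled by $n$
consecutive integers $m$ so that, for every non-resonant $\phi$ in the interval,
\begin{equation}
\label{stb}
I_m\,=\,\frac{(2\pi)^{(n-1)/2}}{\sqrt n}\;e^{n\omega^ms}\,(-\omega^ms)^{\lambda}\,
\prod_{j=1}^{n-1}(y_j-\omega^ms)\,\bigl(1+O(1/s)\bigr)\qquad\text{as }\ r\to\infty .
\end{equation}
\end{defn}

This is the definition of \cite[Section 5.4]{TV1}, where the labels are taken modulo $n$. We have
made the branch of the power explicit: by \eqref{um}, it is the branch of \cite[Lemma 5.1]{TV1},
continued over the whole sector. The leading term in \eqref{stb} is $\Ec(u_m)$.

\begin{thm}[{\cite[Theorem 7.1]{TV1}}]
\label{main}
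Let $k\in\Z$. If $\frac{2k+1}{2n}<a<\frac{k+1}n$, then $Q'_k$ is a Stokes basis on
$(a-\frac12-\epsilon,\,a+\epsilon)$ for all small $\epsilon>0$. If $\frac kn<a<\frac{2k+1}{2n}$, then
the same is true of $Q''_k$.
\end{thm}

\subsection{Proof of Theorem \ref{main}}

Put $N=2k+2$ for $Q'_k$ and $N=2k+1$ for $Q''_k$. For small $\epsilon$, the interval in the theorem
is contained in
\begin{equation}
\label{IN}
\frac{N-1}{2n}-\frac12\,<\,\phi\,<\,\frac N{2n}\,.
\end{equation}
By Section \ref{sec QQ}, each of the $n$ vectors is either $\Psi^m(l)$ with $m+l=N+n$, or $\Psi^m$
with $N\le2m\le N+n-1$. In the first case the interval \eqref{int1} coincides with \eqref{IN}.
In the second case the interval \eqref{int2} contains \eqref{IN}. So Corollary \ref{sect} gives
\eqref{stb} for every vector, labeled by its upper index $m=k+1,\dots,k+n$.

By \eqref{W}, the $g_j$-coordinate of $W(\omega^ms)$ is $(-1)^{n-1}(\omega^ms)^{j-1}(1+O(1/s))$.
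The Vandermonde determinant $\det\bigl(\omega^{m(j-1)}\bigr)$ is nonzero. Hence \eqref{stb} also
shows that the $n$ solutions form a basis. \qed

\begin{rem}
Formula \eqref{stb} holds uniformly on closed subintervals of \eqref{IN}, resonant rays included.
Indeed, in each coordinate, $s$ times the relative error is holomorphic for large $r$. It is bounded
on non-resonant rays, and it is $O(e^{Cr^n})$ by Gronwall's inequality for \eqref{qde}. Now apply the
Phragm\'en--Lindel\"of principle in sectors of opening less than $\pi/n$ with non-resonant sides.
\end{rem}

\appendix
\section{Equations for $\Psi^m$}

We verify the equations of \cite[Section 3]{TV1}, in coordinates with respect to $g_1,\dots,g_n$.
We use the identity
\begin{equation}
\label{shift}
p\,\Phi(t-1)\,=\,\Phi(t)\prod_{a=1}^n(t-z_a),
\end{equation}
and the fact that the shift $t\mapsto t+1$ of an integrand does not change its integral.

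Quantum multiplication is given by $x*g_j=z_jg_j+g_{j-1}$, where $g_0$ means $p\,g_n$.
By \eqref{W} and \eqref{shift},
\[
\Bigl(p\frac d{dp}-x*{}\Bigr)\Phi W\,=\,\Phi\,(t-x*{})W\,=\,
(-1)^{n-1}p\,\bigl(\Phi(t-1)-\Phi(t)\bigr)\,g_n .
\]
The right side integrates to zero, which proves \eqref{qde}.

The qKZ operators are
\[
K_j\,=\,R_{j,j-1}(z_j-z_{j-1}-1)\cdots R_{j,1}(z_j-z_1-1)\;p^{-E_j}\,
R_{j,n}(z_j-z_n)\cdots R_{j,j+1}(z_j-z_{j+1}).
\]
Here $E_jg_a=\delta_{ja}g_a$, and $R_{a,b}(\zeta)$ sends $g_b$ to $g_a$, sends $g_a$ to
$g_b+\zeta g_a$, and fixes the other basis vectors. The sum in \eqref{W} can be formed for any
ordering of $1,\dots,n$, keeping the vectors $g_j$ fixed. If $a$ immediately precedes $b$, then
$R_{a,b}(z_a-z_b)$ interchanges $a$ and $b$ in this sum. So the factors to the right of $p^{-E_j}$
move $j$ to the last place. Apply $p^{-E_j}$, use \eqref{shift}, and shift $t\mapsto t+1$ in the
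coefficient of $g_j$. Replacing $z_j$ by $z_j-1$ turns $\Phi$ into $-\Phi/(t-z_j+1)$. So the result
is minus the integrand with $z_j$ replaced by $z_j-1$ and with $j$ in the first place. The remaining
factors restore the natural order. Thus
\[
\Psi^m(p,z_1,\dots,z_j-1,\dots,z_n)\,=\,-K_j\,\Psi^m(p,\zz).
\]
In \cite{TV1} this equation is printed without the minus sign. The sign disappears if all $\Psi^m$
are multiplied by $e^{\pi i(z_1+\dots+z_n)}$. That multiplies both sides of \eqref{stb} by the same
constant and affects nothing above. Finally, the coefficients in \eqref{Pml} are independent of $p$
and $1$-periodic in each $z_a$, so the functions $\Psi^m(l)$ satisfy the same equations.

\end{document}
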